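\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}

\title[A short proof of sublinear multiplicity]
{A short proof of the sublinear bound on Laplacian multiplicities in negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Letrouit and Machado that the first non-zero Laplacian eigenvalue of a genus $g$ surface, with pinched negative curvature and injectivity radius bounded below, has multiplicity $O(g/\log\log g)$. The proof also gives their bounds under a spectral gap assumption and in small spectral windows, and it works in every dimension. We replace the heat kernel by a resolvent, from which one can subtract a kernel of small rank so that it stays non-negative and decreases everywhere by a definite factor. One comparison of traces then gives the result.
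\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
We write $0=\lambda_1<\lambda_2\leq\lambda_3\leq\dots$ for the eigenvalues of $-\Delta$, listed with multiplicity, on a closed connected Riemannian manifold $M$. Given $b\leq a<0$ and $\rho>0$, the class $\mathcal M_g^{(a,b,\rho)}$ consists of the closed connected surfaces of genus $g$ whose Gaussian curvature lies in $[b,a]$ and whose injectivity radius is at least $\rho$.

The following two statements are due to Letrouit and Machado \cite[Theorems 1.1 and 1.2]{LM}. Our contribution is a simpler proof.

\begin{theorem}[Multiplicity of $\lambda_2$]\label{t:mult}
There are universal constants $C_0,c_0>0$ with the following property. Let $g\geq2$, $M\in\mathcal M_g^{(a,b,\rho)}$ and $\sigma=(|b|+\rho^{-2})^{1/2}$. Then the multiplicity $m$ of $\lambda_2$ satisfies
$$
m\leq C_0\frac{\sigma^2}{|a|}\,\frac{g}{\log\log(1+g)}.
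$$
If moreover $\lambda_2\geq\delta>0$, then
$$
m\leq C_0\frac{\sigma^2}{|a|}\,\frac{g}{\log^\alpha g},\qquad \alpha=\frac{c_0\sqrt\delta}{\sigma}.
$$
\end{theorem}

\begin{theorem}[Approximate multiplicity of $\lambda_j$]\label{t:approx}
Fix $b\leq a<0$, $\rho>0$, an integer $j\geq2$ and $\beta,K>0$. There is $C_0>0$ such that, for $g\geq3$, every $M\in\mathcal M_g^{(a,b,\rho)}$ has at most $C_0\,g/\log\log g$ eigenvalues in $[\lambda_j,(1+K/\log^\beta g)\lambda_j]$.
\end{theorem}

\subsection{A bound in terms of the volume}
As in \cite{LM}, the genus enters only through the Gauss--Bonnet formula. Both theorems follow from the next one.

\begin{theorem}\label{t:volume}
Fix integers $d,j\geq2$ and reals $\beta>0$, $K\geq0$. There are $C_0,c_0>0$, depending only on these four numbers, with the following property. Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $\sigma>0$ and $V\geq3$ satisfy
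$$
\Ric\geq-(d-1)\sigma^2,\qquad \inj(M)\geq\sigma^{-1},\qquad \sigma^d\vol(M)\leq V.
$$
Then the number $N$ of eigenvalues in $[0,(1+K/\log^\beta V)\lambda_j]$ satisfies
$$
N\leq C_0\frac{V}{\log\log V}.
$$
If moreover $\lambda_2\geq\delta>0$, then $N\leq C_0V/\log^\alpha V$ with $\alpha=c_0\sqrt\delta/\sigma$.
\end{theorem}

Taking $d=2$ and $V=3+\sigma^2\vol(M)$ gives the volume-dependent and scale-free bounds of \cite{LM} as well.

\subsection{Bibliographical comments}\leavevmode

\medskip
\noindent\textbf{Linear bounds.} Cheng \cite{Cheng76} bounded the multiplicity of $\lambda_2$ on a surface in terms of the genus. Besson \cite{Besson} made the bound linear, and S\'evennec \cite{Sevennec} lowered it to $2g+3$. Colin de Verdi\`ere \cite{CdV} proposed $\sqrt g$ as the true order of growth. In any dimension, Hassannezhad, Kokarev and Polterovich \cite{HKP} obtained a bound linear in $V$.

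\medskip
\noindent\textbf{Sublinear bounds.} The closest work is \cite{LM}, which also anticipates the extension to higher dimensions. He, Wu and Zhang \cite{HWZ} later treated hyperbolic surfaces with a sublinear number of short closed geodesics, a case which we do not cover. On the thick part they follow the strategy of \cite{LM}.

\medskip
\noindent\textbf{Graphs.} That strategy originates with Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}, who proved the analogous bound for connected graphs of bounded degree; see \cite{MRS,FHSZ,BB} for refinements. They delete an $r$-net, show by an entrywise matrix inequality that this lowers the spectral radius of most large balls, and conclude with a trace estimate and interlacing.

\medskip
\noindent\textbf{Borrowed ideas.} From \cite{JTYZZ,LM} we keep the finite-rank perturbation attached to a net, the use of a high moment, and the scales $\log\log V$ and $\log V$. The packing argument in Lemma \ref{l:net} is standard and appears in \cite{LM}; the growth of balls under a spectral gap goes back to Gromov and Milman \cite{GM}. The Harnack property of resolvents is familiar from random walks \cite{Woess}. So is the subtraction of a low-rank minorant from a Markov kernel, as in Doeblin's condition. The monotonicity of even Schatten norms under pointwise domination is classical \cite[Chapter 2]{Simon}. What appears to be new is their combination in Lemma \ref{l:key}.

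\subsection{Strategy of proof}

\subsubsection{The idea on a graph}
Let $X$ be a connected graph with degrees at most $D$ and adjacency matrix $A_X$, and let $G=(\Id-A_X/(2D))^{-1}$. This matrix has positive entries. Since $G=\Id+A_XG/(2D)$, the rows of two vertices at distance at most $r$ agree entry by entry up to a factor $(2D)^r$.

Fix an $r$-net with $\ell$ points, and subtract from each row of $G$ the row of a nearby net point, multiplied by $(2D)^{-r}$. This is a perturbation of rank at most $\ell$. The result lies entrywise between $0$ and $(1-\varepsilon)G$, where $\varepsilon=(2D)^{-2r}$. The $2n$-th moment of the singular values has therefore been multiplied by at most $(1-\varepsilon)^{2n}$. When $n\varepsilon$ is large, such a drop forbids a cluster of many more than $\ell$ eigenvalues near the top of the spectrum.

\subsubsection{Main steps}
On a manifold we do the same.
\begin{enumerate}[(i)]
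\item We take $G=\sum_{t\geq1}2^{-t}e^{t\Delta}$. The parabolic Harnack inequality compares the heat kernel at nearby points but at different times. Summing over time removes the time shift (Lemma \ref{l:kernel}).
\item We subtract a finite-rank kernel and compare traces (Lemma \ref{l:key}).
\item We choose $r$ of order $\log\log V$ and $n$ of order $\log V$.
\end{enumerate}
In \cite{LM} the perturbed operator is $Pe^{r\Delta}P$ for a projection $P$, and its kernel changes sign. Ours has a non-negative kernel, dominated on all of $M\times M$ by a function of $\Delta$. This is why we need no localization to balls, no exceptional set, no Gaussian bounds on the universal cover, and no analysis of the positive and negative parts of local eigenfunctions.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s:prelim} states three classical estimates and constructs the nets. Steps (i) and (ii) occupy Section \ref{s:key}, and Step (iii) is in Section \ref{s:proof}.

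\section{Preliminaries}\label{s:prelim}

\subsection{Notation and classical estimates}
Multiplying distances by $\sigma$ multiplies the volume by $\sigma^d$ and divides all eigenvalues by $\sigma^2$. It thus suffices to prove Theorem \ref{t:volume} for $\sigma=1$. Until the end of Section \ref{s:proofvolume} we assume
$$
\Ric\geq-(d-1),\qquad \inj(M)\geq1,\qquad \vol(M)\leq V,\qquad V\geq 3.
$$
Balls $B(x,s)$ are open, integrals are taken against the Riemannian volume, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ denotes constants depending only on $d,j,\beta,K$, which may vary between occurrences, and $C_d$ denotes constants depending only on $d$. We use the following three results.

\medskip
\noindent\textbf{Harnack inequality} (Li and Yau \cite[Section 2]{LY}; see also \cite[Section 5.3]{Davies}). Every positive solution of $\partial_tu=\Delta u$ on $(0,\infty)\times M$ satisfies, for $0<s<t$ and $x,x'\in M$,
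$$
u(s,x)\leq u(t,x')\Big(\frac ts\Big)^{d}\exp\Big(\frac{\dist(x,x')^2}{2(t-s)}+C_d(t-s)\Big).
$$
In particular there is $A\geq1$, depending only on $d$, such that the heat kernel $p_t$ of $M$ satisfies
\begin{equation}\label{e:harnack}
p_t(x,y)\leq A\,p_{t+1}(x',y)\qquad\text{for } t\geq1,\ \dist(x,x')\leq1,\ y\in M.
\end{equation}

\noindent\textbf{Volume of small balls} (Croke \cite[Proposition 14]{Croke}). Since $\inj(M)\geq1$, there is $v>0$, depending only on $d$, such that
\begin{equation}\label{e:croke}
\vol B(x,1/2)\geq v\qquad\text{for all }x\in M.
\end{equation}

\noindent\textbf{Upper bound on eigenvalues} (Cheng \cite[Corollary 2.3]{Cheng75}). One has $\lambda_j\leq C_d(1+j^2/\diam(M)^2)$. Since $\diam(M)\geq\inj(M)\geq1$, there is $\Lambda\geq1$, depending only on $d$ and $j$, such that
\begin{equation}\label{e:cheng}
\lambda_j\leq\Lambda.
\end{equation}

\subsection{$r$-nets}
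We call a finite subset of $M$ an \emph{$r$-net} if every point of $M$ lies within distance $r$ of it.

\begin{lemma}\label{l:net}
For every $r\geq2$ there is an $r$-net whose cardinality $\ell$ satisfies $\ell\leq1+CV/r$. If $\lambda_2\geq\delta>0$, it also satisfies $\ell\leq2+CVe^{-r\sqrt\delta/10}$.
\end{lemma}

\begin{proof}
A maximal set of points at mutual distances at least $r$ is an $r$-net, and the balls of radius $r/2$ around its points are disjoint. So it is enough to bound $\phi(s)=\vol B(x,s)$ from below at $s=r/2$, uniformly in $x$.

If $B(x,r/2)\neq M$, a minimizing unit-speed geodesic $\gamma$ of length $r/2$ issues from $x$. The balls $B(\gamma(i),1/2)$, for integers $0\leq i<\lfloor r/2\rfloor$, are disjoint and lie in $B(x,r/2)$. By \eqref{e:croke}, in all cases $\phi(r/2)\geq\min(\vol(M),vr/4)$. This gives the first bound.

Now let $\lambda_2\geq\delta$ and $h=\delta^{-1/2}$, and suppose that $\phi(s+h)\leq\vol(M)/2$. Let $f$ be equal to $1$ on $B(x,s)$, to $0$ outside $B(x,s+h)$, and to $(s+h-\dist(x,\cdot))/h$ in between. By Cauchy--Schwarz, $(\int f)^2\leq\frac12\vol(M)\int f^2$. The variational characterization of $\lambda_2$ then gives
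$$
\frac\delta2\,\phi(s)\leq\delta\Big(\int f^2-\frac{(\int f)^2}{\vol(M)}\Big)\leq\int|\nabla f|^2\leq\delta\big(\phi(s+h)-\phi(s)\big),
$$
that is, $\phi(s+h)\geq\frac32\phi(s)$. At least $r\sqrt\delta/4-1$ steps of length $h$ fit between $1/2$ and $r/2$. Hence
$$
\phi(r/2)\geq\min\Big(\tfrac12\vol(M),\ v\,(3/2)^{r\sqrt\delta/4-1}\Big),
$$
and the second bound follows because $\frac14\log\frac32>\frac1{10}$.
\end{proof}

\section{Key lemmas}\label{s:key}

\subsection{The resolvent kernel}
Define
$$
G(x,y)=\sum_{t=1}^\infty2^{-t}p_t(x,y).
$$
The series converges uniformly, since $\max p_t\leq\max p_1$ for $t\geq1$. The kernel $G$ is continuous, positive and symmetric, and $\int G(x,y)\,dx=1$. We denote a kernel and its integral operator on $L^2(M)$ by the same letter. The operator $G$ has the same eigenfunctions as $\Delta$, with eigenvalues
$$
\mu_i=\sum_{t=1}^\infty 2^{-t}e^{-t\lambda_i}=\frac1{2e^{\lambda_i}-1},\qquad 1=\mu_1>\mu_2\geq\dots>0.
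$$
The derivative of $\log(2e^\lambda-1)$ is at most $2$ on $[0,\infty)$, so
\begin{equation}\label{e:mu}
\mu_k\geq e^{-2(\lambda_k-\lambda_i)}\mu_i\qquad\text{for }k\geq i.
\end{equation}

\begin{lemma}\label{l:kernel}
Let $L=2A$. For every integer $r\geq1$,
\begin{equation}\label{e:rows}
G(x,y)\leq L^r\,G(x',y)\qquad\text{for }\dist(x,x')\leq r,\ y\in M.
\end{equation}
Moreover, $\sum_i\mu_i^2\leq CV$.
\end{lemma}

\begin{proof}
If $\dist(x,x')\leq1$, then \eqref{e:harnack} gives
$$
G(x,y)\leq A\sum_{t=1}^\infty2^{-t}p_{t+1}(x',y)\leq2A\,G(x',y).
$$
Iterating along a minimizing geodesic proves \eqref{e:rows}. Integrating the case $r=1$ over $x'\in B(x,1/2)$ and using \eqref{e:croke}, we get $G(x,y)\leq L/v$. Hence $\sum_i\mu_i^2=\iint G^2\leq(L/v)\iint G\leq(L/v)V$.
\end{proof}

\subsection{The trace inequality}

\begin{lemma}\label{l:key}
Let $r\geq1$ be an integer, let $M$ have an $r$-net of cardinality $\ell$, and set $\varepsilon=L^{-2r}$. For all integers $N,n\geq1$,
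$$
(N-\ell)\,\mu_N^{2n}\leq(1-\varepsilon)^{2n}\sum_i\mu_i^{2n}.
$$
\end{lemma}

\begin{proof}
We may assume $N>\ell$. Order the net, let $w(x)$ be its first point within distance $r$ of $x$, and consider the bounded measurable kernel
$$
Q(x,y)=G(x,y)-L^{-r}G(w(x),y).
$$
By \eqref{e:rows}, used in both directions, the subtracted term lies between $\varepsilon G(x,y)$ and $G(x,y)$. Thus
\begin{equation}\label{e:domination}
0\leq Q(x,y)\leq(1-\varepsilon)\,G(x,y)\qquad\text{for all }x,y\in M.
\end{equation}
The operator $Q$ is Hilbert--Schmidt. With the convention $y_{n+1}=y_1$,
$$
\Tr\big((Q^*Q)^n\big)=\int_{M^{2n}}\prod_{k=1}^nQ(x_k,y_k)\,Q(x_k,y_{k+1})\,dx_k\,dy_k,
$$
and the same formula holds for $G$. So \eqref{e:domination} gives
\begin{equation}\label{e:upper}
\Tr\big((Q^*Q)^n\big)\leq(1-\varepsilon)^{2n}\sum_i\mu_i^{2n}.
\end{equation}

On the other hand, $Qf=Gf-L^{-r}(Gf)\circ w$. In the span of the first $N$ eigenfunctions, the functions $f$ for which $Gf$ vanishes on the net form a subspace of dimension at least $N-\ell$. On this subspace $\|Qf\|=\|Gf\|\geq\mu_N\|f\|$. By the min-max principle, the non-negative compact operator $Q^*Q$ has at least $N-\ell$ eigenvalues that are $\geq\mu_N^2$. The left-hand side of \eqref{e:upper} is therefore at least $(N-\ell)\mu_N^{2n}$.
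\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of Theorem \ref{t:volume}}\label{s:proofvolume}
Set $\eta=K\Lambda/\log^\beta V$, so that $\eta\leq K\Lambda$. By the definition of $N$ and \eqref{e:cheng}, we have $N\geq j$ and $\lambda_N\leq\lambda_j+\eta$. Then \eqref{e:mu} gives
\begin{equation}\label{e:window}
\mu_j\geq e^{-2\Lambda},\qquad\mu_N\geq e^{-2\eta}\mu_j.
\end{equation}
Put $\theta=\frac12\min(\beta,1)$ and $c_0=\theta/(40\log L)$. Under the gap assumption, $\delta\leq\lambda_2\leq\Lambda$, so that $\alpha=c_0\sqrt\delta\leq C$.

By Lemma \ref{l:kernel} and \eqref{e:window}, $N\leq\mu_N^{-2}\sum_i\mu_i^2\leq CV$. This proves both assertions for bounded $V$. We may thus assume that $V$ is large in terms of $d,j,\beta,K$. Choose
$$
r=\Big\lfloor\frac{\theta\log\log V}{2\log L}\Big\rfloor,\qquad n=\Big\lceil\frac{\log V}{4\Lambda}\Big\rceil.
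$$
Then $\varepsilon=L^{-2r}\geq\log^{-\theta}V$. Since $\theta<\beta$ and $\theta\leq\frac12$, for large $V$ we have
\begin{equation}\label{e:parameters}
r\geq10c_0\log\log V\geq2,\qquad4\eta\leq\varepsilon,\qquad n\varepsilon\geq\frac{\sqrt{\log V}}{4\Lambda}.
\end{equation}

The choice of $n$ ensures that $\mu_j^{-2n}\leq e^{4n\Lambda}\leq e^{4\Lambda}V$. Separating the indices $i<j$ from the others and using Lemma \ref{l:kernel}, we find
$$
\sum_i\mu_i^{2n}\leq j+\mu_j^{2n-2}\sum_i\mu_i^2\leq CV\mu_j^{2n}.
$$
We insert this into Lemma \ref{l:key}, applied to the net of Lemma \ref{l:net}. By \eqref{e:window} and \eqref{e:parameters},
$$
N\leq\ell+CVe^{4n\eta-2n\varepsilon}\leq\ell+CV\exp\Big(-\frac{\sqrt{\log V}}{4\Lambda}\Big).
$$
The last term is at most $CV/\log\log V$. It is also at most $CV/\log^\alpha V$, because $\alpha\leq C$. Finally, Lemma \ref{l:net} and the lower bound on $r$ in \eqref{e:parameters} give $\ell\leq CV/\log\log V$. When $\lambda_2\geq\delta$, they give $\ell\leq2+CV/\log^\alpha V\leq CV/\log^\alpha V$. \qed

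\subsection{Proof of Theorems \ref{t:mult} and \ref{t:approx}}
Let $M\in\mathcal M_g^{(a,b,\rho)}$. The Gauss--Bonnet formula gives $|a|\vol(M)\leq2\pi|\chi(M)|\leq4\pi g$. The hypotheses of Theorem \ref{t:volume} therefore hold with
$$
d=2,\qquad\sigma^2=|b|+\rho^{-2},\qquad V=\frac{4\pi\sigma^2}{|a|}\,g.
$$
Note that $V\geq1+g\geq3$, since $\sigma^2\geq|a|$. Taking $j=2$, $\beta=1$ and $K=0$ gives both parts of Theorem \ref{t:mult}.

For Theorem \ref{t:approx}, choose $C_1$, depending only on $a,b,\rho$, such that $\log V\leq C_1\log g$ for all $g\geq3$. Then $K/\log^\beta g\leq KC_1^\beta/\log^\beta V$, and we apply Theorem \ref{t:volume} with $KC_1^\beta$ in place of $K$. \qed

\end{document}
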